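\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\mR}{\mathbb R}
\newcommand{\mK}{\mathbb K}
\newcommand{\bB}{\mathbf B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The minimal null-control time of linear hyperbolic systems\\ with analytic coefficients in one dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
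We consider a linear hyperbolic system on an interval, controlled from one end. When the coefficients are analytic, or belong to a quasi-analytic class, we give a formula for the minimal null-control time. It holds for any numbers of positive and negative speeds, with no assumption on the boundary or internal couplings. Every larger time is achieved by a time-independent feedback. For bounded source terms, we show that the null-controllability theorem of Coron and Nguyen can also be realized by such a feedback. Quasi-analyticity cannot be weakened: every other Denjoy--Carleman class contains a family of $3\times3$ systems whose minimal time is discontinuous at each rational value of the parameter.
\end{abstract}

\section{Introduction and statement of the main results}

Transport in pipes, channels and road networks is commonly described by first order hyperbolic systems on an interval, and their boundary control has a large literature \cite{BC,HOs}. We ask how fast such a system can be brought to rest from one end. In the notation of \cite{CN21}, the system is
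\begin{equation}\label{sys}
\partial_t w=\Sigma(x)\partial_x w+C(x)w \quad\text{in } \mR_+\times(0,1),\qquad w_-(t,0)=Bw_+(t,0),\qquad w_+(t,1)=W(t).
\end{equation}
Here $w=(w_-,w_+)\in\mR^k\times\mR^m$ with $k,m\ge1$ and $n=k+m$, the matrix $B\in\mR^{k\times m}$ is constant, and $W$ is the control. We always assume that $C\in[L^\infty(0,1)]^{n\times n}$ and that $\Sigma=\diag(-\lambda_1,\dots,-\lambda_k,\lambda_{k+1},\dots,\lambda_n)$ is Lipschitz, with
\[
-\lambda_1<\dots<-\lambda_k<0<\lambda_{k+1}<\dots<\lambda_n\quad\text{on }[0,1].
\]
The travel times $\tau_i=\int_0^1 dx/\lambda_i$ then satisfy $\tau_1<\dots<\tau_k$ and $\tau_{k+1}>\dots>\tau_n$. Solutions are broad solutions in $L^2$, that is, solutions along the characteristics.

Let $\cN_T\subset[L^2(0,1)]^n$ be the space of initial data that some $L^2$ control steers to $0$ at time $T$. The system is \emph{null-controllable} at time $T$ if $\cN_T$ is the whole space, and $T_{\min}$ is the infimum of such times. We call the system \emph{stabilizable in time $T$} if there is a feedback
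\begin{equation}\label{feedback}
w_{k+j}(t,1)=\sum_{j'<j}c_{jj'}\,w_{k+j'}(t,x_{jj'})+\int_0^1F_j(x)\cdot w(t,x)\,dx\qquad(1\le j\le m),
\end{equation}
with $c_{jj'}\in\mR$, $x_{jj'}\in(0,1)$ and $F_j\in[L^2(0,1)]^n$, such that the closed-loop system is well posed and all its solutions vanish for $t\ge T$. A number $T_*$ is the \emph{sharp time} of the system if
\begin{itemize}
\item[(i)] the system is stabilizable in time $T$ for every $T>T_*$;
\item[(ii)] $\cN_{T_*}$ has finite codimension;
\item[(iii)] $\cN_T$ has infinite codimension for every $T<T_*$.
\end{itemize}
In that case $T_{\min}=T_*$.

\medskip
Russell \cite{Rus} proved that $T_{\min}\le\tau_k+\tau_{k+1}$ and raised the problem of finding $T_{\min}$. Weck \cite{Weck} solved it for $C=0$. Let $\mathcal B$ be the set of matrices $B$ whose lower right $i\times i$ block is invertible for $1\le i\le\min\{k,m-1\}$, and put
\[
T_{opt}=\max\big\{\tau_{k+1},\ \tau_{k+1-p}+\tau_{n+1-p}\ \ (1\le p\le\min\{k,m\})\big\}.
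\]
Coron and Nguyen \cite[Theorem 1]{CN21}, continuing \cite{CN19}, proved that $T_{\min}\le T_{opt}$ for $k\ge m$, $B\in\mathcal B$ and any $C$. Hu and Olive found $T_{\min}$ when $B$ has rank $k$ \cite{HO21a} and when $n=2$ \cite{HO21b}, and they found its extreme values as $C$ varies \cite{HO22}. Together with the recent work of Hu, Olive and Xin \cite{HOX}, these papers determine $T_{\min}$ when the last $\min\{k,m-1\}$ rows of $B$ are linearly independent.

For other matrices $B$, the closest results are \cite{HOc}, on constant coefficients with a single speed of one sign, and \cite{HOm}. The latter gives an algorithm for smooth coefficients, based on differentiating vanishing rows, under the assumption that it terminates with $\min\{k,m\}$ independent rows. To our knowledge, the general problem has remained open even for constant coefficients. Time-independent feedbacks are known in particular for the time $\tau_k+\tau_{k+1}$ \cite{AM,CHO}, and for the minimal time when $C=0$ \cite{CN19,HOs} or $n=2$ \cite{HO21b}.

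\medskip
Our formula uses a formal deformation of $B$. Put
\[
A=-\Sigma^{-1}=\diag(a_1,\dots,a_n),\qquad G=-\Sigma^{-1}C.
\]
For smooth coefficients, there is a unique formal series of $n\times n$ matrices $L(x,s)=\sum_{q\ge0}L_q(x)s^{-q}$ such that
\begin{equation}\label{defL}
\partial_xL+L(sA+G)=sAL,\qquad L_{ii}(0,s)=1\quad(1\le i\le n).
\end{equation}
Indeed, the equation says that $L_0$ is diagonal and that $(a_i-a_j)(L_{q+1})_{ij}=(L_q'+L_qG)_{ij}$. The cases $i\ne j$ give the off-diagonal part of $L_{q+1}$, and the case $i=j$ is a linear differential equation for $(L_q)_{ii}$. Each $L_q(0)$ is thus a rational function of finitely many derivatives of $\Sigma$ and $C$ at $x=0$. We set
\[
\bB(s)=\text{the first $k$ rows of } L(0,s)\begin{pmatrix}B\\ I_m\end{pmatrix}.
\]
Then $\bB=B+O(1/s)$, and its entries lie in the field $\mK=\mR((s^{-1}))$. The \emph{order} of a nonzero element of $\mK$ is the highest power of $s$ that it contains.

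The \emph{pivots} of a $k\times m$ matrix over $\mK$ are obtained by visiting the rows from the last to the first. If the current row $i$ is zero, skip it. Otherwise, let $j$ be the last column in which this row has an entry of maximal order. Divide the row by that entry, subtract multiples of it from the rows above so as to clear column $j$ there, and record $(i,j)$. This gives pivots $(i_1,j_1),\dots,(i_r,j_r)$, where $r$ is the rank and $i_1>\dots>i_r$. For real matrices they are the indices of the canonical form of \cite{HO22}.

Let $M=(M_q)_{q\ge0}$ satisfy $M_0=M_1=1$, with $(M_q/q!)$ log-convex. The Denjoy--Carleman class $C^M$ consists of the smooth functions such that $\|f^{(q)}\|_\infty\le K^{q+1}M_q$ for some $K$ and all $q$. It is \emph{quasi-analytic} if $\sum M_q/M_{q+1}=\infty$. The choice $M_q=q!$ gives the real-analytic functions on $[0,1]$. Our main result is the following.

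\begin{theorem}\label{thm1}
Let $k,m\ge1$ and $B\in\mR^{k\times m}$ be arbitrary. Assume that $\Sigma$ and $C$ are real-analytic on $[0,1]$ or, more generally, belong to a quasi-analytic class $C^M$. Let $(i_p,j_p)$, $1\le p\le r$, be the pivots of $\bB$. Then the sharp time of \eqref{sys} is
\begin{equation}\label{Tstar}
T_*=\max\big\{\tau_k,\ \tau_{k+1},\ \tau_{i_p}+\tau_{k+j_p}\ \ (1\le p\le r)\big\}.
\end{equation}
\end{theorem}

Thus the formula for $C=0$ remains true once $B$ is replaced by $\bB$. For constant coefficients, it can be evaluated in a number of steps bounded in terms of $n$ (Remark~\ref{rem-const}). Property (ii) cannot be improved to null-controllability at $T_*$, by the constant coefficient example in \cite[Theorem 1.1, part 2]{CN19}.

The second result concerns bounded source terms. Let $\Phi(x,s)$ solve $\partial_x\Phi=(sA+G)\Phi$ with $\Phi(0,s)=I_n$, and let $N(s)$ consist of the first $k$ rows of $\Phi(1,s)\binom{B}{I_m}$.

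\begin{theorem}\label{thm2}
Let $C\in[L^\infty(0,1)]^{n\times n}$, and let $r\ge0$ be the largest integer not exceeding $\min\{k,m-1\}$ such that the last $r$ rows of $B$ are linearly independent. Let $(k+1-p,j_p)$, $1\le p\le r$, be the first $r$ pivots of $B$, and let $j_*$ be the smallest column index different from $j_1,\dots,j_r$. Let $d$ be the maximum of $\limsup_{s\to+\infty}s^{-1}\log|f(s)|$ over the minors $f$ of $N$ of size $r+1$, with $d=-\infty$ if $r=k$. Put
\[
\beta=\max\Big\{0,\ d-\sum_{p=1}^r\tau_{k+1-p}\Big\},\qquad
T^+=\max\big\{\tau_k,\ \beta+\tau_{k+j_*},\ \tau_{k+1-p}+\tau_{k+j_p}\ \ (1\le p\le r)\big\}.
\]
Then \eqref{sys} is stabilizable in any time $T>T^+$. If $r=\min\{k,m-1\}$, then $T^+$ is the sharp time. In particular, if $B\in\mathcal B$, then \eqref{sys} is stabilizable in any time $T>T_{opt}$.
\end{theorem}

The last assertion strengthens \cite[Theorem 1]{CN21} under the same hypotheses. When $r=\min\{k,m-1\}$, the value of $T_{\min}$ was already characterized in the works quoted above, in \cite{HOX} through a backstepping kernel. What Theorem~\ref{thm2} adds is the feedback and the expression through $N$.

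One would like a formula for every $B$ and every bounded $C$. We do not give one. The next result shows that no formula of the above kind exists, already for three equations.

\begin{theorem}\label{thm3}
Let $k=1$, $m=2$, $B=0$ and $\Sigma=\diag(-\frac23,\frac23,1)$. Let $\chi\in L^\infty(\mR)$ satisfy $0\in\supp\chi\subset[0,1]$. For $\alpha\in(\frac12,1)$, let the only nonzero entries of $C$ be
\[
C_{12}(x)=2\chi(3x),\qquad C_{13}(x)=\tfrac53\Big[\chi\big(\tfrac{5x-1}2-\alpha\big)+\chi\big(\tfrac{5x+1}2-\alpha\big)-\chi\big(\tfrac{5x-1}2\big)\Big].
\]
Then $T_{\min}=2+1/q$ if $\alpha=p/q$ in lowest terms, and $T_{\min}=2$ if $\alpha$ is irrational.
\end{theorem}

By the Denjoy--Carleman theorem, every class $C^M$ that is not quasi-analytic contains such a $\chi$. Then $C$ is flat at $0$, so $\bB=0$, and \eqref{Tstar} would give $3/2$. Hence \emph{formula \eqref{Tstar} holds throughout $C^M$ if and only if $C^M$ is quasi-analytic}. Taking $\chi=1_{[0,1]}$ shows that, even for step functions, $T_{\min}$ is not a semialgebraic function of the data.

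\medskip
We do not use backstepping. As in \cite{Rus,LR}, we exchange the roles of $t$ and $x$, which parametrizes the trajectories by $w_+(\cdot,0)$. Null-controllability then becomes a condition on the support of a convolution. We simplify this condition by row operations, an idea used in \cite{HO22,HOm}, and by Titchmarsh's theorem, which was brought into this problem in \cite{HO21b}. Two further arguments are needed. The first shows that a linear relation between rows of the formal matrix $\bB$ gives a true relation between convolution kernels. It applies the Denjoy--Carleman theorem to the minors of $N$. The second replaces the compactness-uniqueness method of \cite{CN21,HO21a}. It removes a finite dimensional obstruction by perturbations that commute with time translations, and so produces a feedback.

Section~\ref{sec2} derives properties (i)--(iii) from a normal form. Section~\ref{sec3} constructs this normal form and proves Theorems~\ref{thm1} and~\ref{thm2}. Theorem~\ref{thm3} is proved in Section~\ref{sec4}.

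\section{From a normal form to the sharp time}\label{sec2}

The equation in \eqref{sys} reads
\begin{equation}\label{side}
\partial_xw+A\partial_tw=Gw.
\end{equation}
Its characteristics are the curves $t=t_0+\varphi_i(x)$, where $\varphi_i(x)=\int_0^xa_i$. Thus $\varphi_i(1)=\tau_i$ for $i\le k$ and $\varphi_i(1)=-\tau_i$ for $i>k$. After multiplying $w_i$ by $\exp(-\int_0^xG_{ii})$, we assume from now on that \emph{the diagonal of $G$ is zero}. This changes neither $B$, $\bB$, $d$, nor the form of \eqref{feedback}. It also preserves the regularity assumptions, since $C^M$ is an algebra that is stable under integration and under composition with analytic functions (see, e.g., \cite{BM}). The letter $K$ denotes a constant that may change from line to line.

Let $\cR$ be the convolution algebra of real distributions on $\mR$ whose support is bounded above. We write convolution as a product, $\delta_\omega$ for the Dirac mass at $\omega$, and $\delta=\delta_0$. Put $\deg f=\sup\supp f$, taking the maximum over the entries for a vector or a matrix, and let $\cR_0=\{f\in\cR:\deg f\le0\}$. For compactly supported $f$, put $\hat f(s)=\int e^{st}f(t)\,dt$. Functions on $\mR_+$ are extended by zero. We use the following classical facts (see \cite{Hor} for the theorem of supports and the Paley--Wiener theorem).
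\begin{itemize}
\item Titchmarsh's theorem: $\deg(fg)=\deg f+\deg g$ for $f,g\in\cR$.
\item If $g\in\cR_0$ is a locally bounded function, then $\delta+g$ has an inverse of the same form, given by the Neumann series.
\item If $f$ is a compactly supported measure, then $\deg f=\limsup_{s\to+\infty}s^{-1}\log|\hat f(s)|$.
\item If $J$ is a bounded interval, a bounded operator from a Hilbert space to $L^\infty(J)$ is Hilbert--Schmidt, hence compact, as an operator into $L^2(J)$.
\end{itemize}

On $\mR\times(0,1)$, the solution of \eqref{side} at $x$ is the convolution of $w(\cdot,0)$ with a kernel whose transform is $\Phi(x,s)$. By Duhamel's series, this kernel is supported in $[\varphi_{k+1}(x),\varphi_k(x)]$ and equals $\diag(\delta_{\varphi_i(x)})$ plus a bounded function. Indeed, the $(i,j)$ entry of the first iterate is the image of $G_{ij}(x')\,dx'$ under $x'\mapsto\varphi_i(x)-\varphi_i(x')+\varphi_j(x')$, which is bi-Lipschitz for $i\ne j$, and the later iterates are summable in the uniform norm. In particular, $N=\hat\nu$ for a compactly supported $k\times m$ kernel $\nu$, and
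\begin{equation}\label{nu}
\nu=\Delta_-B+\text{a bounded function},\qquad\deg\nu\le\tau_k,
\end{equation}
where $\Delta_-=\diag(\delta_{\tau_1},\dots,\delta_{\tau_k})$. We also put $\Delta_+=\diag(\delta_{\tau_{k+1}},\dots,\delta_{\tau_n})$.

Let $b\in[0,\tau_k]^m$. A \emph{normal form with weights $b$} is an $m\times m$ matrix $Q$ over $\cR_0$ with the following two properties. First, $Q$ and $Q^{-1}$ are compactly supported elements of $\cR_0^{m\times m}$, and $Q=Q^0\delta+{}$a bounded function, where $Q^0$ is lower triangular with unit diagonal. Second, for all $T\in\mR$ and $y\in\cR^m$,
\begin{equation}\label{NF}
\deg(Qy)_j\le T-b_j\ \text{ for all }j\quad\Longrightarrow\quad\deg y\le T\ \text{ and }\ \deg(\nu y)\le T.
\end{equation}
The normal form is \emph{exact} if the converse of \eqref{NF} holds too. The aim of this section is to prove

\begin{proposition}\label{prop}
Assume that there is a normal form with weights $b$, and put
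\[
T(b)=\max\big\{\tau_k,\ b_j+\tau_{k+j}\ \ (1\le j\le m)\big\}.
\]
Then {\rm(i)} and {\rm(ii)} hold with $T_*=T(b)$. If the normal form is exact, then {\rm(iii)} holds as well.
\end{proposition}

\subsection{Some preliminary lemmas}

Let $\cY=[L^2(\mR_+)]^m$. For $\xi\in[L^2(0,1)]^k$ and $y\in\cY$, let $w[\xi,y]$ solve \eqref{side} in $\mR_+\times(0,1)$ with
\[
w_+(\cdot,0)=y,\qquad w_-(\cdot,0)=By,\qquad w_-(0,\cdot)=\xi.
\]
This is a well-posed problem with $x$ as the evolution variable. Indeed, when followed towards decreasing $x$, a characteristic of the $i$-th family ends on $\{x=0\}$ or, only if $i\le k$, on $\{t=0\}$. Picard iteration gives a unique solution, whose norm in $C([0,1];L^2(\mR_+))$ is at most $K(\|\xi\|+\|y\|)$. It is a trajectory of \eqref{sys} with control $w_+(\cdot,1)$. By uniqueness, every trajectory of \eqref{sys} that vanishes for large $t$ is of this form.

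We identify $w_+(0,\cdot)$ with an element $\Gamma(\xi,y)$ of $X=\prod_jL^2(0,\tau_{k+j})$, using the variable $t=-\varphi_{k+j}(x)$ for the $j$-th component. Let $\rho:\cY\to X$ be the restriction operator.

\begin{lemma}\label{lem1}
Let $w=w[\xi,y]$. On every arc $\gamma$ of a characteristic of the $i$-th family,
\begin{equation}\label{trace}
\Big|\int_\gamma(Gw)_i\,dx\Big|\le K(\|\xi\|+\|y\|).
\end{equation}
There are linear functionals $\kappa_{j,x}$ on $[L^2(0,1)]^k\times\cY$, bounded uniformly in $x$, such that
\begin{equation}\label{kappa}
w_{k+j}(t,x)=y_j\big(t-\varphi_{k+j}(x)\big)+\kappa_{j,x}\big(w_-(t,\cdot),\,y(t+\cdot)\big).
\end{equation}
The map $(\xi,y)\mapsto\Gamma(\xi,y)-\rho y$ is compact, and $\Gamma(0,\cdot):\cY\to X$ is onto.
\end{lemma}

\begin{proof}
Only the components $w_\ell$ with $\ell\ne i$ occur in $(Gw)_i$. The characteristics of the $\ell$-th family are uniformly transversal to $\gamma$. Integrating along them, we get $\|w_\ell\|_{L^2(\gamma)}\le K(\|\xi\|+\|y\|+\|w\|_{L^2})$, which gives \eqref{trace}. To obtain \eqref{kappa}, integrate the equation for $w_{k+j}$ along its characteristic, and apply \eqref{trace} to the shifted solution $w(t+\cdot,\cdot)=w[w_-(t,\cdot),y(t+\cdot)]$. At $t=0$, \eqref{kappa} shows that $\Gamma-\rho$ is bounded into $L^\infty$, hence compact.

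Finally, solve \eqref{sys} with $w_-(0,\cdot)=0$, any prescribed $w_+(0,\cdot)$, and $W=0$. Let $y$ be the trace $w_+(\cdot,0)$, cut off after time $\tau_{k+1}$. By finite speed of propagation, $w[0,y]$ has the same initial state as $w$. So $\Gamma(0,\cdot)$ is onto.
\end{proof}

Let $\mathcal Z_T$ be the closed space of pairs $(\xi,y)$ such that $w[\xi,y]$ vanishes for $t\ge T$. Then $\cN_T$ is the image of $\mathcal Z_T$ under $(\xi,y)\mapsto w[\xi,y](0,\cdot)$. In an infinite dimensional Hilbert space, the range of a compact operator has infinite codimension. This gives the following criterion.
\begin{itemize}
\item[$(*)$] Let $\Pi$ be a bounded operator from $[L^2(0,1)]^n$ onto $L^2(J)$, where $J$ is a nonempty open interval. If $(\xi,y)\mapsto\Pi\,w[\xi,y](0,\cdot)$ is compact on $\mathcal Z_T$, then $\cN_T$ has infinite codimension.
\end{itemize}

\begin{lemma}\label{lem2}
If $T<\tau_k$, then $\cN_T$ has infinite codimension. If $T\ge\tau_k$, then $(\xi,y)\in\mathcal Z_T$ if and only if $\deg y\le T$ and $\deg(\nu y)\le T$.
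\end{lemma}

\begin{proof}
Let $T<\tau_k$. For $x$ in some interval $J$, the characteristic of the $k$-th family issued from $(0,x)$ reaches time $T$ inside the strip. By \eqref{trace}, the map $(\xi,y)\mapsto w_k(0,\cdot)|_J$ is bounded from $\mathcal Z_T$ to $L^\infty(J)$. Hence $(*)$ applies.

Let $T\ge\tau_k$. By finite speed of propagation, $w_-(t,1)=(\nu y)(t)$ for $t>\tau_k$. The two conditions are therefore necessary. Conversely, assume that they hold. The first implies that $w=0$ for $t>T+\tau_k$. Together they say that $w_+(t,0)$ and $w_-(t,1)$ vanish for $t>T$. These are the boundary data of the problem solved backward in time, so $w=0$ for $t\ge T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\emph{Step 1: the lower bound.} Assume that $Q$ is exact and $T<T(b)$. By Lemma~\ref{lem2}, we may assume that $T\ge\tau_k$. Then $J=(T-b_j,\tau_{k+j})$ is nonempty for some $j$, and $J\subset(0,\tau_{k+j'})$ for all $j'\le j$. For $(\xi,y)\in\mathcal Z_T$, we have $(Qy)_j=0$ on $J$. So $\sum_{j'\le j}Q^0_{jj'}y_{j'}|_J$ is a compact function of $(\xi,y)\in\mathcal Z_T$. By Lemma~\ref{lem1}, the same is true of $\sum_{j'\le j}Q^0_{jj'}\Gamma(\xi,y)_{j'}|_J$. Since $Q^0_{jj}=1$, criterion $(*)$ gives (iii).

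\medskip
\emph{Step 2: a Fredholm operator.} Fix $0<\eps<\tau_n$. Let $\cE$ be the set of invertible $m\times m$ matrices $E$ over $\cR$ such that $E-I\delta$ and $E^{-1}-I\delta$ are smooth functions with compact support in $(-\eps,\eps)$. For $E\in\cE$ and $y\in\cY$, put
\[
H_E=E\Delta_+^{-1}Q,\qquad\cH_Ey=(H_Ey)|_{\mR_+},\qquad\cT_Ey=\big(\Gamma(0,y),\cH_Ey\big)\in X\times\cY.
\]
Note that $\deg H_E\le0$. If $\cH_Ey=0$, then $Qy=\Delta_+E^{-1}H_Ey$ satisfies $\deg(Qy)_j\le\tau_{k+j}+\eps$. In particular $y\in\cR^m$. By \eqref{NF} and Lemma~\ref{lem2},
\begin{equation}\label{vanish}
\cH_Ey=0\quad\Longrightarrow\quad(\xi,y)\in\mathcal Z_{T(b)+\eps}\ \text{ for every }\xi.
\end{equation}
For $E=I\delta$, this holds with $0$ in place of $\eps$.

We claim that $\cT_{I\delta}$ is Fredholm of index zero. The map $y\mapsto\eta=(Qy)|_{\mR_+}$ is an automorphism of $\cY$. By Lemma~\ref{lem1}, $\cT_{I\delta}$ differs by a compact operator from
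\[
y\longmapsto\Big(\rho\big((Q^0)^{-1}\eta\big),\ \big(\eta_j(\cdot+\tau_{k+j})\big)_{1\le j\le m}\Big).
\]
The latter map is bijective. Its second component prescribes $\eta_j$ on $(\tau_{k+j},\infty)$. Since $Q^0$ is lower triangular with unit diagonal, its first component then prescribes $\eta_j$ on $(0,\tau_{k+j})$, successively for $j=1,\dots,m$. This proves the claim.

By \eqref{vanish}, an initial datum $(\xi,h)$, with $h\in X$, belongs to $\cN_{T(b)}$ as soon as $(h-\Gamma(\xi,0),0)$ is in the range of $\cT_{I\delta}$. This proves (ii).

\medskip
\emph{Step 3: $\cT_E$ is invertible for some $E\in\cE$.} Let $\cY_0=\ker\Gamma(0,\cdot)$. It parametrizes the trajectories that start from rest, so it is invariant under the delays $y\mapsto y(\cdot-h)$, $h>0$. Since $\Gamma(0,\cdot)$ is onto, $\cT_E$ is Fredholm of index zero, or invertible, exactly when $\cH_E:\cY_0\to\cY$ is. In this step, $\cH_E$ denotes this restriction.

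If $m=1$, every $y\in\cY_0$ vanishes on $(0,\tau_{k+1})$, by finite speed of propagation. Moreover, $\cH_{I\delta}y=0$ gives $\deg y\le\tau_{k+1}$. So $\cH_{I\delta}$ is injective, hence invertible.

Let $m\ge2$. Among the $E\in\cE$ for which $\cH_E$ is Fredholm of index zero, choose one that minimizes $\dim\ker\cH_E$. Suppose that this dimension is positive. Take $y\ne0$ in the kernel and $\psi\ne0$ orthogonal to the range, and put $\zeta=H_Ey$, a function on $\mR$. We claim that
\begin{equation}\label{touch}
\sup\supp\zeta=0\qquad\text{and}\qquad\inf\supp\psi=0.
\end{equation}
We know that $\deg\zeta\le0$. If $\deg\zeta<0$, then $y(\cdot-h)\in\ker\cH_E$ for all small $h>0$. If $\psi$ vanishes near $0$, then for all small $h>0$ and all $y'\in\cY_0$,
\[
\big\langle\psi(\cdot+h),\cH_Ey'\big\rangle=\big\langle\psi,\cH_E\big(y'(\cdot-h)\big)\big\rangle=0.
\]
In each case the translates are linearly independent, because their supports start at different points. This contradicts the Fredholm property, and \eqref{touch} follows.

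By \eqref{touch}, the sets $U_0=\{u\in\mR^m:\sup\supp(u\cdot\zeta)<0\}$ and $V_0=\{v\in\mR^m:\inf\supp(v\cdot\psi)>0\}$ are proper subspaces. Let $V_1\supset V_0$ be a hyperplane. As $m\ge2$, we can choose $u\notin U_0\cup V_1^\perp$, and then $v\in u^\perp\setminus V_1$. By Titchmarsh's theorem, the function
\[
F(h)=\int_0^\infty(v\cdot\psi)(t)\,(u\cdot\zeta)(t-h)\,dt
\]
satisfies $\inf\supp F=0$. So, for $h_0>0$ as small as we wish, there is $g\in C_c^\infty(0,h_0)$ with $\int gF\ne0$. Put
\[
E_\theta=(I\delta+\theta g\,vu^{\mathsf T})E\qquad(\theta\in\mR).
\]
Since $u\cdot v=0$, its inverse is $E^{-1}(I\delta-\theta g\,vu^{\mathsf T})$. Hence $E_\theta\in\cE$ if $h_0$ is small. We have $\cH_{E_\theta}=\cH_E+\theta\mathcal P$, where $\mathcal P$ is bounded and $\langle\psi,\mathcal Py\rangle=\int gF\ne0$.

For small $\theta$, the operator $\cH_{E_\theta}$ is Fredholm of index zero. By the Lyapunov--Schmidt reduction, its kernel is isomorphic to the kernel of a map from $\ker\cH_E$ to $(\operatorname{Ran}\cH_E)^\perp$ of the form $\theta\,\pi\mathcal P+O(\theta^2)$, where $\pi$ is the orthogonal projection. This map is nonzero for small $\theta\ne0$. So $\dim\ker\cH_{E_\theta}<\dim\ker\cH_E$, a contradiction.

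\medskip
\emph{Step 4: the feedback.} Fix $E$ as in Step 3. For each initial datum $w_0$, there is a unique $y=Yw_0\in\cY$ such that $w=w[w_{0,-},y]$ starts from $w_0$ and $\cH_Ey=0$. The operator $Y$ is linear and bounded. By \eqref{vanish}, $w=0$ for $t\ge T(b)+\eps$. Since $\deg H_E\le0$, the condition $\cH_Ey=0$ is inherited by $y(t+\cdot)|_{\mR_+}$ for $t\ge0$. By uniqueness,
\begin{equation}\label{stationary}
y(t+\cdot)|_{\mR_+}=Yw(t,\cdot)\qquad(t\ge0).
\end{equation}
Now $H_E-\Delta_+^{-1}Q^0$ is a bounded function with compact support. So $\cH_Ey=0$ expresses $\sum_{j'\le j}Q^0_{jj'}y_{j'}(t+\tau_{k+j})$ as a bounded linear functional of $y(t+\cdot)|_{\mR_+}$. For $j'\le j$, define $x_{jj'}$ by $-\varphi_{k+j'}(x_{jj'})=\tau_{k+j}$. Then $x_{jj}=1$, and $0<x_{jj'}<1$ for $j'<j$. By \eqref{kappa} and \eqref{stationary},
\[
\sum_{j'\le j}Q^0_{jj'}\,w_{k+j'}(t,x_{jj'})
\]
is a bounded linear functional of $w(t,\cdot)$, independent of $t$ and $w_0$. By the Riesz theorem, $w$ satisfies a relation \eqref{feedback}.

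It remains to prove uniqueness for the closed-loop system. Let $w$ be a solution with $w_0=0$. For small $h$, it vanishes near the points $x_{jj'}$, $j'<j$, during $(0,h)$. Therefore
\[
\sup_{t\le h}\|w(t,\cdot)\|\le K\|w_+(\cdot,1)\|_{L^2(0,h)}\le K^2\sqrt h\,\sup_{t\le h}\|w(t,\cdot)\|.
\]
Thus $w=0$ on $(0,h)$ for a fixed small $h$, and then for all times. As $\eps$ is arbitrarily small, (i) is proved.\qed

\section{Minimal time for bounded and for quasi-analytic coefficients}\label{sec3}

We first give an elimination lemma, from which Theorem~\ref{thm2} follows quickly. We then study the asymptotics of $N$ and prove Theorem~\ref{thm1}.

\subsection{An elimination lemma}

Write $\nu'\sim\nu$ if $\nu'=P\nu+Z$ with $P\in GL_k(\cR_0)$ and $Z\in\cR_0^{k\times m}$. The right-hand side of \eqref{NF} is unchanged when $\nu$ is replaced by $\nu'$. Let $D_p$ be the largest degree of a minor of $\nu$ of size at most $p$, the minor of size $0$ being $\delta$. By multilinearity and the Cauchy--Binet formula, $D_p$ is also unchanged when $\nu$ is replaced by $\nu'$.

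\begin{lemma}\label{lem3}
Let $r\ge0$, let $i_1>\dots>i_r$ be row indices, and let $j_1,\dots,j_r$ be distinct column indices. Put $\sigma_p=\tau_{i_1}+\dots+\tau_{i_p}$. Assume that:
\begin{itemize}
\item[{\rm(a)}] there is $\nu'\sim\nu$ whose row $i_p$, for $1\le p\le r$, is $\delta_{\tau_{i_p}}q_p^0$ plus a locally bounded function, where $q_p^0\in\mR^m$ has the entry $1$ in column $j_p$, and the entry $0$ in the columns $j>j_p$ and $j_1,\dots,j_{p-1}$;
\item[{\rm(b)}] $D_p\le\sigma_p$ for $1\le p\le r$.
\end{itemize}
Then $D_r=\sigma_r$, and there is a normal form with weights $b_{j_p}=\tau_{i_p}$, and $b_j=\beta:=D_{r+1}-\sigma_r$ for the other $j$. It is exact if $\beta=0$ or $r\ge m-1$.
\end{lemma}

\begin{proof}
We transform $\nu'$ in $r$ steps, staying in its equivalence class. After $p$ steps, the following will hold.
\begin{itemize}
\item For $\ell\le p$, row $i_\ell$ is $\delta_{\tau_{i_\ell}}q_\ell$, where $q_\ell\in\cR_0^m$ is $q_\ell^0\delta$ plus a locally bounded function. The entry of $q_\ell$ is $\delta$ in column $j_\ell$, and $0$ in the columns $j_1,\dots,j_{\ell-1}$.
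\item The other rows, which we call the remaining rows, vanish in the columns $j_1,\dots,j_p$. The rows $i_\ell$ with $\ell>p$ still have the form described in (a).
\end{itemize}

Suppose that $p-1$ steps have been done, and let $e$ be a nonzero entry of a remaining row. Adjoin its row and column to the rows $i_1,\dots,i_{p-1}$ and the columns $j_1,\dots,j_{p-1}$. The resulting minor is triangular and equals $\pm\delta_{\sigma_{p-1}}e$. By (b), $\deg e\le\tau_{i_p}$. In particular, the entry $(i_p,j_p)$ is $\delta_{\tau_{i_p}}(\delta+g)$, with $g\in\cR_0$ locally bounded. Divide row $i_p$ by $\delta+g$. From each other remaining row, with entry $e$ in column $j_p$, subtract $\delta_{-\tau_{i_p}}e\in\cR_0$ times row $i_p$. For the rows $i_\ell$ with $\ell>p$, this entry $e$ is a locally bounded function, because $q^0_\ell$ vanishes in column $j_p$. These rows therefore keep their form, and step $p$ is complete. All the remaining entries still have degree at most $\tau_{i_p}$.

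After $r$ steps, let $\beta'$ be the maximum of $0$ and the degrees of the remaining entries. If $r\ge1$, then $\beta'\le\tau_{i_r}$. So every minor of size at most $r+1$ has degree at most $\sigma_r+\beta'$. The triangular minors above show that $D_r=\sigma_r$ and $D_{r+1}=\sigma_r+\beta'$. Hence $\beta=\beta'\in[0,\tau_k]$, where we use \eqref{nu} if $r=0$.

Cut off the function part of each $q_p$ outside $[-\tau_k,0]$. This changes the matrix by an element of $\cR_0^{k\times m}$. Let $Q$ have the row $q_p$ in position $j_p$, and the row of $I\delta$ in each other position. Then $Q^0$ is lower triangular with unit diagonal. If the indices are listed starting with $j_1,\dots,j_r$, then $Q$ itself is upper triangular with diagonal entries $\delta$. So $Q^{-1}$ is a polynomial in $Q$, and is compactly supported in $(-\infty,0]$.

Assume the left-hand side of \eqref{NF}. Then $\deg y\le T$, since $y=Q^{-1}Qy$. Row $i_p$ applied to $y$ gives $\delta_{\tau_{i_p}}(Qy)_{j_p}$, of degree at most $T$. The remaining rows have degree at most $\beta$ and act only on components $y_j=(Qy)_j$ of degree at most $T-\beta$. This proves \eqref{NF}.

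Conversely, assume the right-hand side of \eqref{NF}. Row $i_p$ gives $\deg(Qy)_{j_p}\le T-\tau_{i_p}$. If $\beta=0$, the other conditions follow from $\deg y\le T$. If $\beta>0$ and $r\ge m-1$, there is exactly one other column $j$, and it contains a remaining entry $e$ of degree $\beta$. Then $\deg(ey_j)\le T$, and Titchmarsh's theorem gives $\deg y_j\le T-\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

The pivot algorithm turns $B$ into $UB$, with $U$ real, invertible and upper triangular. Since $\tau_1<\dots<\tau_k$, we have $\Delta_-U\Delta_-^{-1}\in GL_k(\cR_0)$. By \eqref{nu}, the matrix $\nu'=\Delta_-U\Delta_-^{-1}\nu$ satisfies assumption (a) of Lemma~\ref{lem3}, with $i_p=k+1-p$.

For $p\le k$, the matrix $\wedge^p\Phi$ of minors of size $p$ solves an equation $\partial_x(\wedge^p\Phi)=(sA^{[p]}+G^{[p]})\wedge^p\Phi$. Here $G^{[p]}$ is bounded, and $A^{[p]}$ is diagonal with largest entry $a_k+\dots+a_{k+1-p}$. The energy estimate gives $|\wedge^p\Phi(1,s)|\le K\exp\big(s(\tau_k+\dots+\tau_{k+1-p})\big)$ for $s\ge0$. Hence
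\begin{equation}\label{compound}
D_p\le\tau_k+\dots+\tau_{k+1-p}\qquad(1\le p\le k),
\end{equation}
and assumption (b) holds. As $D_{r+1}=\max\{D_r,d\}$, the numbers $\beta$ in Lemma~\ref{lem3} and in Theorem~\ref{thm2} agree, and $T(b)=T^+$. If $r=\min\{k,m-1\}$, then either $r=m-1$, or $r=k$ and $\beta=0$. So the normal form is exact in that case. Proposition~\ref{prop} now gives the first two assertions.

If $B\in\mathcal B$, then $r=\min\{k,m-1\}$, $j_p=m+1-p$ and $j_*=1$. Moreover, $\beta=0$ if $k<m$, and $\beta\le\tau_{k+1-m}$ if $k\ge m$, by \eqref{compound}. Thus $T^+\le T_{opt}$.\qed

\subsection{Asymptotics of the minors}

In this subsection, $\Sigma$ and $C$ belong to a class $C^M$. The sequence $M$ is nondecreasing and log-convex, and
\begin{equation}\label{M}
\binom{p+q}{p}M_pM_q\le M_{p+q},\qquad M_{p+1}M_{q+1}\le M_{p+q+1}.
\end{equation}
Let $\sum_\omega e^{\omega s}c_\omega(s)$ be a finite formal sum, with $\omega\in\mR$ and $c_\omega=\sum_{\ell\ge0}c_{\omega,\ell}s^{-\ell}$. We call it an \emph{$M$-expansion} of a function $F$ if, for some $K$, all $q\ge0$ and all imaginary $s\ne0$,
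\[
|c_{\omega,q}|\le K^{q+1}M_{q+1},\qquad|F(s)-F^{<q}(s)|\le K^{q+1}M_{q+1}|s|^{-q},
\]
where $F^{<q}(s)=\sum_\omega e^{\omega s}\sum_{\ell<q}c_{\omega,\ell}s^{-\ell}$. Such expansions can be added and multiplied. For products, this follows from \eqref{M} and the identity
\[
F_1F_2-(F_1F_2)^{<q}=(F_1-F_1^{<q})F_2+\sum_{\ell<q}\big(F_1^{<\ell+1}-F_1^{<\ell}\big)\big(F_2-F_2^{<q-\ell}\big).
\]
The next lemma is the expansion of geometric optics \cite{Lax}, with bounds adapted to $C^M$.

\begin{lemma}\label{lem4}
The matrix $\Phi(1,s)$ has the $M$-expansion $L(1,s)^{-1}\diag\big(e^{\varphi_i(1)s}\big)L(0,s)$.
\end{lemma}

\begin{proof}
Since $G$ has zero diagonal, $L_0=I_n$. Let $\pi_i$ be the $i$-th coordinate projection, and put
\[
V_i=L(x,s)^{-1}\pi_iL(0,s)=\sum_{q\ge0}V_{i,q}(x)s^{-q}.
\]
Then $V_{i,0}=\pi_i$, and by \eqref{defL},
\begin{equation}\label{rec}
(a_i-A)V_{i,q+1}=GV_{i,q}-V_{i,q}',\qquad\sum_iV_{i,q+1}(0)=0.
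\end{equation}
For $j\ne i$, row $j$ of $V_{i,q+1}$ is $(a_i-a_j)^{-1}$ times row $j$ of $GV_{i,q}-V'_{i,q}$. The derivative of row $i$ of $V_{i,q+1}$ is row $i$ of $GV_{i,q+1}$, which involves only the rows $j\ne i$. The value of row $i$ at $x=0$ is given by the second relation in \eqref{rec}, in terms of rows already found.

Choose $R\ge2$ so that each of the functions $g=G_{ij}$ and $g=(a_i-a_j)^{-1}$, $i\ne j$, satisfies $\|g^{(\ell)}\|_\infty\le K(R/2)^\ell M_\ell$. Put
\[
\|f\|_q=\sup_{\ell\ge0}\frac{\|f^{(\ell)}\|_\infty}{R^\ell M_{q+\ell}}.
\]
Leibniz's rule and \eqref{M} give $\|gf\|_q\le2K\|f\|_q$ for these $g$. We also have
\[
\|f\|_{q+1}\le\|f\|_q,\qquad\|f'\|_{q+1}\le R\|f\|_q,\qquad\Big\|\int_0^xf\Big\|_q\le\|f\|_q.
\]
Therefore $\max_i\|V_{i,q+1}\|_{q+1}\le K\max_i\|V_{i,q}\|_q$, with $K$ independent of $q$. It follows that $\|V_{i,q}\|_\infty\le K^{q+1}M_q$.

By \eqref{rec}, the matrix $\Phi_q=\sum_ie^{s\varphi_i}\sum_{\ell\le q}V_{i,\ell}s^{-\ell}$ satisfies $\Phi_q(0,s)=I_n$ and
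\[
\partial_x\Phi_q-(sA+G)\Phi_q=-s^{-q}\sum_ie^{s\varphi_i}(a_i-A)V_{i,q+1}.
\]
For imaginary $s$, the propagator of $\partial_x-(sA+G)$ is bounded uniformly in $s$. Duhamel's formula yields $|\Phi-\Phi_q|\le K^{q+1}M_{q+1}|s|^{-q}$. The terms of $\Phi_q$ with $\ell=q$ obey the same bound, and the lemma follows.
\end{proof}

To return to the time variable, let $\cS\subset\cR_0$ be the ring of distributions $P(-\partial_t)\delta+1_{\{t<0\}}h$, where $P$ is a polynomial and $h\in C^\infty(\mR)$. The \emph{symbol} of such a distribution is
\[
P(s)+\sum_{q\ge0}(-1)^qh^{(q)}(0)s^{-q-1}\in\mK.
\]
For a compactly supported element, it is the asymptotic expansion of the transform on the imaginary axis. The symbol map is a ring homomorphism. It is onto by Borel's lemma, and its kernel consists of smooth functions. An element with nonzero symbol is invertible in $\cS$. Indeed, up to a constant and a power of the invertible element $\partial_t\delta$, it is a Volterra kernel $\delta+1_{\{t<0\}}h$. Taking determinants, we see that a matrix over $\cS$ with invertible symbol is invertible.

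\begin{lemma}\label{lem5}
Let $f$ be a compactly supported distribution such that $\hat f$ has the $M$-expansion $\sum_\omega e^{\omega s}c_\omega$.
\begin{itemize}
\item[{\rm(a)}] If $f_\omega\in\cS$ has symbol $c_\omega$ for each $\omega$, then $f-\sum_\omega\delta_\omega f_\omega$ is smooth.
\item[{\rm(b)}] If $C^M$ is quasi-analytic and $c_\omega=0$ for all $\omega>\omega_0$, then $\deg f\le\omega_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), we may take the $f_\omega$ compactly supported. The transform of the difference then decays faster than any power on the imaginary axis.

For (b), define $R_q$ by
\[
s^q\hat f(s)=\sum_{\omega\le\omega_0}e^{\omega s}\Big(\sum_{\ell\le q}c_{\omega,\ell}s^{q-\ell}+\frac{c_{\omega,q+1}}{1+s}\Big)+R_q(s).
\]
Use the bound on $\hat f-\hat f^{<q+2}$ for $|s|\ge1$, and the bound on $\hat f-\hat f^{<q}$ for $|s|\le1$. They give $|R_q(s)|\le K^{q+1}M_{q+3}(1+|s|^2)^{-1}$ on the imaginary axis. Since $(1+s)^{-1}$ is the transform of $e^t1_{\{t<0\}}$, the sum over $\omega$ is the transform of a distribution supported in $(-\infty,\omega_0]$. By Fourier inversion, $f$ is smooth on $(\omega_0,\infty)$, and $|f^{(q)}|\le K^{q+1}M_{q+3}$ there. The sequence $(M_{q+3})$ is log-convex, and $\sum M_{q+3}/M_{q+4}=\infty$. By the Denjoy--Carleman theorem \cite[Section 1.3]{Hor}, a function with these bounds that vanishes on a subinterval is identically zero. As $f$ has compact support, $f=0$ on $(\omega_0,\infty)$.
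\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We verify the assumptions of Lemma~\ref{lem3} for the pivots of $\bB$. By Lemma~\ref{lem4}, an $M$-expansion of $N$ is given by the first $k$ rows of
\begin{equation}\label{expN}
L(1,s)^{-1}\,\diag\big(e^{\varphi_i(1)s}\big)\,L(0,s)\begin{pmatrix}B\\ I_m\end{pmatrix}.
\end{equation}

\emph{Assumption} (a). Choose matrices $P$ and $\widetilde B$ over $\cS$ whose symbols are the upper left $k\times k$ block of $L(1,s)^{-1}$ and $\bB$, respectively. The symbol of $P$ is $I_k+O(1/s)$, so $P$ is invertible. The terms of \eqref{expN} with $i>k$ have negative exponents. Hence Lemma~\ref{lem5}(a) gives
\[
\nu=P\Delta_-\widetilde B+Z+f,\qquad Z\in\cR_0^{k\times m},\quad f\in\cR^{k\times m}\text{ smooth}.
\]
The pivot algorithm provides an invertible upper triangular matrix $\mathbf U$ over $\mK$ such that $\mathbf U\bB=B^\circ+O(1/s)$, where $B^\circ$ is real and its row $i_p$ has the form required of $q_p^0$. Let $U$ be an upper triangular matrix over $\cS$ with symbol $\mathbf U$. Then $P'=\Delta_-U\Delta_-^{-1}P^{-1}$ belongs to $GL_k(\cR_0)$, and
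\[
\nu\sim P'(\nu-Z)=\Delta_-U\widetilde B+P'f.
\]
Here $P'f$ is smooth, and $U\widetilde B-B^\circ\delta$ is a locally bounded function because its symbol is $O(1/s)$. This proves (a).

\emph{Assumption} (b). Apply the Cauchy--Binet formula to \eqref{expN}. A minor of $N$ of size $p$ has an $M$-expansion
\[
\sum_{I\subset\{1,\dots,n\},\ |I|=p}\exp\Big(s\sum_{i\in I}\varphi_i(1)\Big)c_I(s),
\]
where $c_I=0$ unless the rows of $L(0,s)\binom B{I_m}$ indexed by $I$ are linearly independent over $\mK$. Suppose that $c_I\ne0$, and let $i'_1>\dots>i'_{p'}$ be the elements of $I$ not exceeding $k$. The corresponding rows of $\bB$ are independent, so $p'\le\min\{p,r\}$. By construction, $i_\ell$ is the largest $i$ such that the rows $i,\dots,k$ of $\bB$ have rank at least $\ell$. Hence $i'_\ell\le i_\ell$. Since $\varphi_i(1)<0$ for $i>k$, we obtain
\[
\sum_{i\in I}\varphi_i(1)\le\tau_{i'_1}+\dots+\tau_{i'_{p'}}\le\sigma_{\min\{p,r\}}.
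\]
By Lemma~\ref{lem5}(b), $D_p\le\sigma_{\min\{p,r\}}$ for every $p$. This proves (b), and it also shows that $\beta=D_{r+1}-\sigma_r=0$.

Lemma~\ref{lem3} now gives an exact normal form with $b_{j_p}=\tau_{i_p}$, and $b_j=0$ for the other $j$. For these weights, $T(b)$ is the number \eqref{Tstar}. The conclusion follows from Proposition~\ref{prop}.\qed

\begin{remark}\label{rem-const}
For constant coefficients, \eqref{defL} shows that row $i$ of $L(0,s)$ is a left eigenvector of $sA+G$ for the eigenvalue $sa_i+O(1)$. The pivots depend only on the orders of the minors of $\bB$, and \emph{each nonzero minor has order at least $-n^{n+2}$}. So it suffices to compute $L_q(0)$ for $q\le n^{n+2}$.

To see this, put $z=1/s$, and let $\mu_i(z)$ be the eigenvalues of $A+zG$, which are holomorphic near $0$. Take the eigenvectors from the adjugate of $\mu_i-A-zG$. Up to a factor that does not vanish at $0$, a minor of size $p$ is then a polynomial of degree at most $p(n-1)$ in $z$ and $p$ of the $\mu_i$. Substitute all $p$-tuples of distinct eigenvalues in this polynomial, and multiply those of the resulting functions that are not identically zero. The product is single-valued and locally bounded on $\mathbb C$, and $|\mu_i|\le K(1+|z|)$. It is therefore a nonzero polynomial of degree at most $p(n-1)n^p\le n^{n+2}$. Since all its factors are holomorphic at $0$, none of them vanishes there to a higher order.
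\end{remark}

\section{Minimal time without quasi-analyticity}\label{sec4}

We reduce the system of Theorem~\ref{thm3} to a difference equation with three terms on a finite interval. Equations of this type, and their dependence on the rationality of the shifts, are classical in the theory of almost periodic factorization \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Here $\tau_1=\tau_2=\frac32$ and $\tau_3=1$. We have $w_2(t,x)=y_1(t+\frac{3x}2)$ and $w_3(t,x)=y_2(t+x)$. So the initial datum prescribes $y_1$ on $(0,\frac32)$ and $y_2$ on $(0,1)$, as arbitrary $L^2$ functions. Integrating the first equation along its characteristics, we find
\[
(\nu y)(t)=\int_0^1\chi(\sigma)\,z\big(t-\tfrac32+\sigma\big)\,d\sigma,
\]
where
\[
z(t)=y_1(t)+y_2\big(t+\tfrac12+\alpha\big)+y_2\big(t-\tfrac12+\alpha\big)-y_2\big(t+\tfrac12\big).
\]
Let $T=2+e$ with $0\le e\le\frac12$. By Lemma~\ref{lem2} and Titchmarsh's theorem, the trajectory vanishes for $t\ge T$ if and only if $y=0$ on $(T,\infty)$ and $z=0$ on $(\frac12+e,\infty)$. On $(\frac32,\infty)$, the equation $z=0$ simply defines $y_1$, which then vanishes on $(T,\infty)$ if $y_2$ does. On $(\frac12+e,\frac32)$, it is an equation for the free part $u=y_2(1+\cdot)|_{(0,1+e)}$, with an arbitrary right-hand side. Thus the system is null-controllable at time $T$ if and only if
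\[
S:L^2(0,1+e)\to L^2(e,1),\qquad(Su)(x)=u(x+\alpha)+u(x+\alpha-1)-u(x),
\]
is onto, $u$ being extended by zero.

Given $\psi\in L^2(e,1)$, extend it by zero to $(0,e)$ and then periodically, with period $1$. A direct computation, using $e<\alpha$, gives $(S^*\psi)(x)=\psi(x-\alpha)-\psi(x)$ on $(0,1+e)$. So $S$ is onto if and only if
\begin{equation}\label{poincare}
\|\psi\|_{L^2(\mR/\mathbb Z)}\le K\|\psi(\cdot-\alpha)-\psi\|_{L^2(\mR/\mathbb Z)}\quad\text{for all $\psi$ vanishing on }(0,e).
\end{equation}
For such $\psi$ and $\ell\in\mathbb N$, the norm of $\psi$ on $(0,e)+\ell\alpha$ is at most $\ell\,\|\psi(\cdot-\alpha)-\psi\|$. Hence \eqref{poincare} holds whenever finitely many of these intervals cover the circle up to a null set. This is the case if $\alpha$ is irrational and $e>0$, and also if $\alpha=p/q$ and $e\ge1/q$. On the other hand, \eqref{poincare} fails for $\psi=1$ if $e=0$. It fails for the indicator function of $(e,1/q)+q^{-1}\mathbb Z$ if $\alpha=p/q$ and $e<1/q$. Since $1/q\le\frac13$, and null-controllability persists when $T$ increases, the theorem follows.
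\end{proof}

\end{document}
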